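\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\End}{{\operatorname{End}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\tr}{\operatorname{tr}}

\let\leq=\leqslant
\let\geq=\geqslant

\title[Exponent and number of conjugacy classes]{The exponent\\ and the number of conjugacy classes\\ of finite solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{$p$-group, solvable group, number of conjugacy classes, exponent, element orders}
\subjclass[2020]{Primary 20D15, Secondary 20D10, 20E45}

\begin{document}

\begin{abstract}
Let $k(G)$ be the number of conjugacy classes of a finite group~$G$. We prove that there is an absolute constant $c>0$ such that $k(G)\geq \exp(G)^c$ whenever $G$ is solvable. The existence of such a polynomial bound for $p$-groups was a problem of E.~I.~Khukhro, A.~Moret\'o and M.~Zarrin. The main step is a lower bound for the average element order of a $p$-group in terms of an abelian normal subgroup, which gives a valid form of an inequality proposed by A.~Jaikin-Zapirain.
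\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, let $k(G)$ be its number of conjugacy classes, and let $\exp(G)$ be its exponent. The known general lower bounds for $k(G)$ in terms of $|G|$ are roughly logarithmic, and no polynomial bound exists even for groups of prime-power order. E.~I.~Khukhro, A.~Moret\'o and M.~Zarrin suggested that the exponent should behave differently from the order. In \cite[Question~2.2 and the remarks after it]{kmz} they raised the following problem.

\begin{que}\label{q-kmz}
Does every finite $p$-group $G$ satisfy $k(G)\geq\exp(G)^{1/2}$? Failing that, is $k(G)$ bounded below by some fixed power of $\exp(G)$?
\end{que}

We answer the second part affirmatively, with a power that does not depend on the prime.

\begin{thm}\label{t-a}
Every finite $p$-group $G$ satisfies $k(G)\geq \exp(G)^{1/353}$.
\end{thm}

We have not tried to optimize the constant. Our method does not reach $1/2$, so the first part of Question~\ref{q-kmz} remains open. On the other hand, the theorem extends well beyond $p$-groups. (Logarithms without a subscript are to base~$2$.)

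\begin{cor}\label{c-solv}
\begin{itemize}
\item[\rm (a)] There is a constant $c>0$ such that $k(G)\geq\exp(G)^c$ for every finite solvable group $G$.
\item[\rm (b)] For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that every finite group $G$ satisfies $\log\exp(G)\leq C_\varepsilon(\log k(G))^{3+\varepsilon}$.
\end{itemize}
\end{cor}

For the symmetric group $S_n$, the numbers $\log\exp(S_n)$ and $\log k(S_n)$ grow like $n$ and $\sqrt n$. Hence solvability cannot be dropped in (a), and the power in (b) cannot be less than $2$. Part (a) also gives, for solvable groups, the polynomial form of \cite[Question~2.1]{kmz} on abelian sections.

The proof uses the average element order
$$
o(G)=\frac{1}{|G|}\sum_{g\in G}|g|,
$$
which is at most $k(G)$. A.~Jaikin-Zapirain \cite{jai} asked whether $o(G)\geq o(N)^{1/2}$ when $N$ is an abelian normal subgroup of a $p$-group $G$. This would have given a polynomial bound, but it is false: by the main result of \cite{kmz}, no fixed power of $o(N)$ is a lower bound for $o(G)$. We show that the inequality can be repaired. Write
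\begin{equation}\label{e-type}
N\cong\bigoplus_{\ell\in\Lambda}(\ZZ/p^\ell\ZZ)^{s_\ell},
\end{equation}
where $\Lambda$ is a finite set of positive integers and $s_\ell\geq 1$, and put
$$
D(N)=\prod_{\ell\in\Lambda}(p\,s_\ell).
$$
For example, if $N$ is homocyclic of rank $s$, then $D(N)=ps$.

\begin{thm}\label{t-b}
Let $N$ be an abelian normal subgroup of a finite $p$-group~$G$. Then
$$
o(G)\geq\frac{\exp(N)}{D(N)^{58}}.
$$
\end{thm}

In particular, Jaikin-Zapirain's inequality holds whenever $\exp(N)\geq D(N)^{116}$. The groups $N$ in the counterexamples of \cite{kmz} are homocyclic, and the theorem shows that their rank has to be very large. The correction factor does no harm in counting classes, because it turns out that $D(N)\leq k(G)^3$.

We also obtain a bound in terms of the order. Recall that the rank of a finite group is the least $r$ such that every subgroup can be generated by $r$ elements.

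\begin{cor}\label{c-rank}
There is a constant $c'>0$ such that every finite solvable group $G$ of rank $r\geq1$ satisfies $k(G)\geq |G|^{c'/(r\log 2r)}$.
\end{cor}

This is best possible apart from the constant and the factor $\log 2r$. Indeed, L.~G.~Kov\'acs and C.~R.~Leedham-Green \cite{kl} constructed, for each odd prime $p$, a group of order $p^p$ and exponent $p$ with fewer than $p^3$ classes; if $r$ is its rank, then $k(G)<|G|^{3/r}$. Corollaries~\ref{c-solv} and~\ref{c-rank} show that any solvable groups with $k(G)\leq(\log|G|)^{O(1)}$ resemble these examples in two respects: their exponent is $(\log|G|)^{O(1)}$, and their rank is $(\log|G|)^{1-o(1)}$.

In Section~2 we review earlier bounds and prove that $D(N)\leq k(G)^3$. Section~3 deals with actions on homocyclic groups, which we study by producing a complex representation of small degree from traces modulo a power of $p$. In Section~4 we reduce arbitrary abelian groups to homocyclic ones and prove the results stated above. Section~5 contains an example, some open questions, and an application to modular group algebras.

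\section{Conjugacy classes and exponents}

Lower bounds for $k(G)$ in terms of $|G|$ that are close to logarithmic are due to L.~Pyber \cite{pyb}, T.~M.~Keller \cite{kel}, and B.~Baumeister, A.~Mar\'oti and H.~P.~Tong-Viet \cite{bmt}. For nilpotent groups, Jaikin-Zapirain \cite{jai} improved on $\log|G|$ by an unbounded factor. Since $\exp(G)\leq|G|$, these results give bounds that are roughly logarithmic in the exponent. As far as we know, nothing better was available for arbitrary $p$-groups.

Polynomial bounds were known in terms of a single prime. If $p$ divides $|G|$, then $k(G)\geq2\sqrt{p-1}$; this is due to L.~H\'ethelyi and B.~K\"ulshammer \cite{hk} for solvable groups and to Mar\'oti \cite{mar} in general. If $p^2$ divides $|G|$, then $k(G)$ is at least linear in $p$ by \cite{ms}. These bounds do not grow with the orders of the $p$-elements. Y.~Otokita \cite{oto} bounded the number of characters of a block from below in terms of the exponent of the center of a defect group.

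The closest earlier result is \cite[Lemma~2.6]{jai}, by which $o(G)\geq(1-1/p)\exp(G)$ for a powerful $p$-group $G$. We borrow from \cite{jai} the use of powerful subgroups and the inequality
\begin{equation}\label{e-ko}
k(G)=\frac1{|G|}\sum_{g\in G}|C_G(g)|\geq o(G).
\end{equation}
Passing to a powerful subgroup is not enough by itself, because the known bound for its index is more than exponential in the rank. The difficulty is to find elements of large order in many of its cosets.

We begin with a well-known count.

\begin{lem}\label{l-orbits}
A finite $p$-group acting by automorphisms on a group $U$ of order $p^s$ has at least $1+(p-1)s$ orbits on $U$. In particular, $k(G)\geq1+(p-1)n$ if $|G|=p^n$.
\end{lem}

\begin{proof}
There is an invariant series $1=U_0<\dots<U_s=U$ with factors of order $p$, and the action on these factors is trivial. So each of the $p-1$ nontrivial cosets of $U_{i-1}$ in $U_i$ is a union of orbits.
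\end{proof}

From now on abelian groups that are acted upon are written additively, and $N[p^j]=\{a\in N\mid p^ja=0\}$. Fix a decomposition \eqref{e-type}. Every subgroup built from the subgroups $N[p^j]$ by sums, intersections and multiplication by powers of $p$ is characteristic, and is the direct sum of its intersections with the cyclic summands. It can therefore be computed one summand at a time.

\begin{pro}\label{p-D}
Let $N$ be an abelian normal subgroup of a finite $p$-group $G$. Then $D(N)\leq k(G)^3$.
\end{pro}

\begin{proof}
For $i\in\{-1,0,1\}$ and $j\geq1$ put
$$
F_{ij}=p^{j+i}N\cap N[p^j],\qquad B_i=\sum_{j\geq1}F_{ij}.
$$
A cyclic summand of order $p^\ell$ meets $F_{ij}$ in a subgroup of order $p^m$, where $m=\max\{0,\min\{\ell-i-j,\,j\}\}$. Hence it meets $B_i$ in a subgroup of order $p^{\lfloor(\ell-i)/2\rfloor}$.

Let $i\in\{-1,0\}$. The summand contributes a group of order $p$ to $B_i/B_{i+1}$ if $\ell-i$ is even, and nothing otherwise. It contributes to the image of $F_{ij}$ in $B_i/B_{i+1}$ exactly when $\ell=2j+i$. Thus $B_i/B_{i+1}$ is a direct sum of $G$-invariant subgroups of orders $p^{s_\ell}$, one for each $\ell\in\Lambda$ with $\ell\equiv i\pmod 2$.

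The number of orbits of $G$ on $B_i/B_{i+1}$ is at most $k(G)$, and it is at least the product of the numbers of orbits on these direct summands. Using Lemma~\ref{l-orbits} and both values of $i$, we obtain
$$
\prod_{\ell\in\Lambda}\bigl(1+(p-1)s_\ell\bigr)\leq k(G)^2.
$$
Finally, if $y=1+(p-1)s$, then $ps\leq2(y-1)\leq y^{3/2}$.
\end{proof}

\section{Homocyclic groups}

For an automorphism $h$ of an abelian group and a positive integer $q$, put
$$
\nu_q(h)=1+h+\dots+h^{q-1}.
$$
If $N$ is an abelian normal subgroup of $G$, and $x\in G$ acts on $N$ by $a\mapsto xax^{-1}$, then
\begin{equation}\label{e-power}
(ax)^q=\bigl(\nu_q(x)a\bigr)\,x^q\qquad\text{for all }a\in N.
\end{equation}
So the coset $Nx$ contains many elements of order not dividing $q$ unless $\nu_q(x)$ annihilates $N$. In \cite{kmz}, the secretive $p$-groups of G.~E.~Wall \cite{wal} are used to make $\nu_q(x)$ vanish for nearly all~$x$. We have to limit this phenomenon.

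For a complex representation of a $p$-group this is easy: an irreducible representation is monomial, so a subgroup of controlled index fixes a nonzero vector. An action modulo a power of $p$ need not lift to characteristic zero. However, if $\nu_q(x)$ vanishes for nearly all $x$, then the traces are small integers, and we shall construct a complex representation from them.

\begin{lem}\label{l-trace}
Let $q=p^d$ and $g\geq d+2$. If $X$ is an $s\times s$ matrix over $\ZZ/p^g\ZZ$ with $X^q=1$, then $\tr X$ is congruent modulo $p^{g-d}$ to an integer of absolute value at most $s$.
\end{lem}

\begin{proof}
Lift $X$ to a matrix over $\ZZ_p$, with eigenvalues $\lambda_1,\dots,\lambda_s$ in an algebraic closure of $\QQ_p$. Let $v$ be the valuation with $v(p)=1$. Then $v(\lambda_i^q-1)\geq g$. Choose a $q$-th root of unity $\zeta_i$ with $v(\lambda_i-\zeta_i)$ maximal. Every other $q$-th root of unity $\zeta$ satisfies $v(\lambda_i-\zeta)\leq v(\zeta_i-\zeta)$, and $\prod_{\zeta\neq\zeta_i}(\zeta_i-\zeta)=q\zeta_i^{q-1}$. Therefore
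$$
v(\lambda_i-\zeta_i)\geq g-d\geq2.
$$
The difference of two distinct $q$-th roots of unity has valuation at most~$1$, so this inequality determines $\zeta_i$ uniquely. Hence the absolute Galois group of $\QQ_p$ permutes the $\zeta_i$, preserving multiplicities. Since the $q$-th cyclotomic polynomial is irreducible over $\QQ_p$, the sum $\zeta_1+\dots+\zeta_s$ is a rational integer. Its absolute value is at most $s$, and it is congruent to $\tr X$ modulo $p^{g-d}$.
\end{proof}

The pigeonhole argument in the next proof is the familiar one behind Siegel's lemma.

\begin{pro}\label{p-homo}
Let $H$ be a finite $p$-group acting on a homocyclic $p$-group $M$ of rank $s\geq1$, and put $u=ps$. Suppose that $\exp(M)\geq u^{18}$, and let $q=p^d\leq u^6$. Then the proportion of elements $h\in H$ with $\nu_q(h)M\neq0$ is greater than $u^{-11}$.
\end{pro}

\begin{proof}
Replacing $M$ by a homocyclic quotient, we may assume that $\exp(M)=p^g$, where $u^{18}\leq p^g<u^{19}$. Then $p^{g-d}\geq u^{12}$. Put $n=u^5$. Since $s\leq u/2$ and $\log u\leq u-1\leq u^2/4$, we have
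$$
\log|\End(M)|=s^2\log p^g<\tfrac{19}{16}u^4<n.
$$
So among the $2^n$ subset sums of any $n$ endomorphisms, two coincide. In other words,
\begin{equation}\label{e-short}
\begin{gathered}
\text{any $n$ endomorphisms of $M$ satisfy a nontrivial}\\
\text{linear relation with coefficients in $\{0,1,-1\}$.}
\end{gathered}
\end{equation}

Let $\Omega=\{h\in H\mid\nu_q(h)M=0\}$, and suppose for a contradiction that $|H\setminus \Omega|\leq u^{-11}|H|$. For $x\in H$, let $\tr x\in\ZZ/p^g\ZZ$ be the trace of $x$ on the free $\ZZ/p^g\ZZ$-module $M$. If $h\in \Omega$, then $h^q-1=(h-1)\nu_q(h)$ is zero on $M$, so Lemma~\ref{l-trace} applies to $h$.

First we show that all traces are small. Fix $x\in H$, and choose $h_1,\dots,h_n\in H$ independently and uniformly at random. For $i\neq j$ the element $xh_i^{-1}h_j$ is uniformly distributed. As $n(n-1)u^{-11}<1$, for some choice all these elements lie in $\Omega$. By \eqref{e-short} there is an index $i$ such that $h_i=\sum_{j\neq i}c_jh_j$ in $\End(M)$, with $c_j\in\{0,1,-1\}$. Then $\tr x=\sum_{j\neq i}c_j\tr(xh_i^{-1}h_j)$. By Lemma~\ref{l-trace} there is an integer $\chi(x)$ with
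$$
\tr x\equiv\chi(x)\pmod{p^{g-d}},\qquad|\chi(x)|\leq ns\leq u^6/2.
$$
This defines a function $\chi\colon H\to\ZZ$. It is nonzero, since $\chi(1)\equiv s$ and $0<s<p^{g-d}$.

For $y\in H$ define $\chi_y(x)=\chi(xy)$. Suppose that $\sum_jc_jy_j=0$ in $\End(M)$, where $y_j\in H$ and the integers $c_j$ satisfy $\sum_j|c_j|\leq u^6$. For every $x\in H$, the integer $\sum_jc_j\chi(xy_j)$ is divisible by $p^{g-d}$ and has absolute value at most $u^{12}/2<p^{g-d}$. Hence
\begin{equation}\label{e-lift}
\sum_jc_j\chi_{y_j}=0.
\end{equation}

Let $W$ be the complex vector space spanned by the functions $\chi_y$. The group $H$ acts on functions by right translation, with $h\chi_y=\chi_{hy}$. So $W$ is a nonzero $H$-module, and it is defined over $\QQ$. By \eqref{e-short} and \eqref{e-lift}, any $n$ of the functions $\chi_y$ are linearly dependent, so $\dim W<n$. If $h\in \Omega$, then \eqref{e-lift} applies to the relation $\sum_{j=0}^{q-1}h^jy=0$ for each $y\in H$. Thus $\nu_q(h)W=0$, and $h$ fixes no nonzero vector of $W$.

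Since $H$ is a $p$-group, an irreducible constituent of $W$ is induced from a linear character $\lambda$ of a subgroup $S$, and $|H:S|<n$. Some nonzero $w\in W$ satisfies $yw=\lambda(y)w$ for all $y\in S$. Put $m=|S:\ker\lambda|$. Then some element of $S$ has a primitive $m$-th root of unity as an eigenvalue on $W$. As $W$ is defined over $\QQ$ and $m$ is a power of $p$, we get $m\leq2\varphi(m)<2n$, where $\varphi$ is Euler's function. Therefore
$$
|H:\ker\lambda|<2n^2\leq u^{11}.
$$
But $\ker\lambda$ fixes $w$, so it is disjoint from $\Omega$. This contradicts our assumption on $|H\setminus \Omega|$.
\end{proof}

\section{Abelian normal subgroups and the main results}

Traces are not available on an arbitrary abelian $p$-group $N$. We shall find a homocyclic characteristic section by locating two wide gaps in the set $\Lambda$ of \eqref{e-type}. This section may have exponent much smaller than $q$, in which case the equation $\nu_q(h)=0$ on it says nothing. So we have to decrease $q$ as we approach the section, and the next lemma allows us to do this.

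\begin{lem}\label{l-reduce}
Let $d\geq1$, let $B$ be a finite abelian $p$-group of rank at most $p^{d-1}$, and let $h$ be an automorphism of $B$ of $p$-power order. If $\nu_{p^{d+1}}(h)$ annihilates $B$, then $\nu_{p^d}(h)$ annihilates $B/B[p]$.
\end{lem}

\begin{proof}
Let $r$ be the rank of $B$, and let $R$ be the commutative subring $\ZZ[h]$ of $\End(B)$. Represent $h$ by an integer matrix with respect to $r$ generators of $B$. The characteristic polynomial of this matrix annihilates $h$. It is congruent to $(X-1)^r$ modulo $p$, because $h$ is unipotent on $B/pB$. Hence $(h-1)^r\in pR$. It follows that $h^{p^{d-1}}\in1+pR$ and $h^{p^d}\in1+p^2R$. Consequently
$$
0=\nu_{p^{d+1}}(h)=\nu_{p^d}(h)\,\nu_p(h^{p^d})\in p\,\nu_{p^d}(h)(1+pR).
$$
The elements of $1+pR$ are invertible, so $p\,\nu_{p^d}(h)=0$.
\end{proof}

Let $N$ be as in \eqref{e-type}. Fix an integer $c\geq0$. For integers $a,b$ with $0\leq a\leq c\leq b$, define the characteristic section
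$$
T(a,b)=N[p^c]\big/\bigl(N[p^a]+p^{b-c}N[p^b]\bigr).
$$
A cyclic summand of order $p^\ell$ contributes nothing to $T(a,b)$ unless $a<\ell<b$. In that case it contributes a cyclic group of order $p^\tau$, where
\begin{equation}\label{e-tau}
\begin{split}
\tau&=\min\{\ell,c\}-\max\{a,\,\ell-b+c\}\\
&=\min\{\ell-a,\ c-a,\ b-c,\ b-\ell\}.
\end{split}
\end{equation}
If $a<c<b$, then $T(a+1,b-1)$ is naturally a quotient of $T(a,b)$, and passing to it decreases every positive $\tau$ by $1$. Thus, compatibly with all automorphisms of $N$,
\begin{equation}\label{e-step}
T(a+1,b-1)\cong T(a,b)/T(a,b)[p].
\end{equation}

We now choose the section. Condition (c) below will control the ranks of the intermediate sections.

\begin{lem}\label{l-gaps}
Let $N$ be as in \eqref{e-type}, and let $f\geq0$ be an integer with $p^fD(N)^{46}<\exp(N)$. Then there are integers $x\geq f$, $g\geq1$ and $y\geq x+2g$ with the following properties:
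\begin{itemize}
\item[\rm (a)] the set $\Lambda\cap(x,y)$ is nonempty and is contained in $[x+g,\,y-g]$;
\item[\rm (b)] $p^g\geq(ps)^{18}$, where $s=\sum_{\ell\in\Lambda\cap(x,y)}s_\ell$;
\item[\rm (c)] if $\ell\in\Lambda\setminus(x,y)$ is at distance $\delta$ from $[x,y]$, then $s_\ell<p^{\delta+1}$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\exp(N)=p^e$, so that $e$ is the largest element of $\Lambda$. Put
$$
L=\log_pD(N)=\sum_{\ell\in\Lambda}(1+\log_ps_\ell),\qquad m_\ell=\lfloor\log_ps_\ell\rfloor.
$$
Remove from the real interval $(f,\infty)$ all the closed intervals $[\ell-m_\ell,\,\ell+m_\ell]$ with $\ell\in\Lambda$. Call the components of the remaining set \emph{gaps}. They are open intervals with integer endpoints, and one of them is unbounded. Since $e-f>46L$ and $\sum m_\ell\leq L$, the bounded gaps have total length greater than $44L$.

For two distinct gaps $I$ and $J$, let $\sigma(I,J)$ be the sum of the $s_\ell$ over those $\ell\in\Lambda$ that lie between them. At least one removed interval lies between $I$ and $J$, so $\sigma(I,J)\geq1$. We claim that there are distinct gaps $I$ and $J$ that both have length at least $18(1+\log_p\sigma(I,J))$.

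Suppose not. For real $z\geq-1$, let $n(z)$ be the number of bounded gaps of length at least $18(1+z)$. List these gaps, together with the unbounded one, from left to right. Any two consecutive gaps $I,J$ in the list satisfy $\sigma(I,J)>p^z$. So $\Lambda$ has $n(z)$ disjoint subsets on each of which the sum of the $s_\ell$ exceeds $p^z$. On each of them the sum of the numbers $\min\{1,s_\ell p^{-z}\}$ is at least $1$, whence
$$
n(z)\leq\sum_{\ell\in\Lambda}\min\{1,\,s_\ell p^{-z}\}.
$$
Integrating over $z\geq-1$, we find that the total length of the bounded gaps is at most
$$
18\sum_{\ell\in\Lambda}\Bigl(1+\log_ps_\ell+\frac1{\ln p}\Bigr)\leq18\Bigl(1+\frac1{\ln2}\Bigr)L<44L.
$$
This contradiction proves the claim.

Take such gaps, with $I$ to the left of $J$, and put $s=\sigma(I,J)$ and $g=\lceil18(1+\log_ps)\rceil$. Both gaps have length at least $g$. Let $x$ be the left endpoint of $I$, and let $y-g$ be the left endpoint of $J$. Then $(x,x+g)\subseteq I$ and $(y-g,y)\subseteq J$, which gives $y\geq x+2g$ as well as (a) and (b). If $\ell$ is as in (c), then $[\ell-m_\ell,\,\ell+m_\ell]$ meets neither $I$ nor~$J$. Hence $m_\ell\leq\delta$, and $s_\ell<p^{\delta+1}$.
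\end{proof}

\begin{pro}\label{p-main}
Let $H$ be a finite $p$-group acting on a finite abelian $p$-group $N$, and let $q$ be a power of $p$ with $qD(N)^{46}<\exp(N)$. Then the proportion of elements $h\in H$ with $\nu_q(h)N\neq0$ is greater than $D(N)^{-11}$.
\end{pro}

\begin{proof}
Write $q=p^f$, and take $x,y,g,s$ from Lemma~\ref{l-gaps}. Put $c=x+g$, and for $0\leq j\leq f$ let
$$
T_j=T(x-j,\,y+j).
$$
By \eqref{e-tau} and Lemma~\ref{l-gaps}(a), the group $T_0$ is homocyclic of rank $s$ and exponent $p^g$. Put $u=ps$, and let $p^d$ be the largest power of $p$ not exceeding $u^6$. As $u\geq p\geq2$, we have $p^d>u^5\geq u+4p^2$. By Lemma~\ref{l-gaps}(c), for $j\geq1$ the rank of $T_j$ is at most
\begin{equation}\label{e-rank}
s+2\sum_{\delta=0}^{j-1}p^{\delta+1}\leq s+4p^j\leq p^{j-2}(u+4p^2)\leq p^{d+j-2}.
\end{equation}

Suppose that $\nu_q(h)N=0$. We claim that $\nu_{p^d}(h)T_0=0$. If $f\leq d$, this holds because $\nu_{p^d}(h)$ is a multiple of $\nu_q(h)$. If $f>d$, then $\nu_{p^{d+j}}(h)T_j=0$ for $j=f-d$, since $T_j$ is an invariant section of $N$. By \eqref{e-rank}, Lemma~\ref{l-reduce} and \eqref{e-step}, the equation $\nu_{p^{d+j}}(h)T_j=0$ with $j\geq1$ implies $\nu_{p^{d+j-1}}(h)T_{j-1}=0$. The claim follows by descending induction on $j$.

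By Lemma~\ref{l-gaps}(b), Proposition~\ref{p-homo} applies to $T_0$ and $p^d$. So the proportion of $h\in H$ with $\nu_q(h)N\neq0$ is greater than $u^{-11}$. It remains to note that $u\leq\sum_\ell ps_\ell\leq\prod_\ell ps_\ell=D(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-b}]
Write $D=D(N)$. Since $o(G)\geq1$, we may assume that $\exp(N)>D^{58}$. In particular, $N$ is nontrivial and $D\geq2$. Let $q$ be the largest power of $p$ with $qD^{46}<\exp(N)$, so that $pq\geq\exp(N)/D^{46}$.

By Proposition~\ref{p-main}, the proportion of cosets $Nx$ with $\nu_q(x)N\neq0$ is greater than $D^{-11}$. Consider such a coset. By \eqref{e-power}, the set of $a\in N$ with $(ax)^q=1$ is either empty or a coset of the proper subgroup $\ker\nu_q(x)$. Hence at least half of the elements of $Nx$ have order at least $pq$. Therefore
$$
o(G)\geq\frac{pq}{2D^{11}}\geq\frac{\exp(N)}{2D^{57}}\geq\frac{\exp(N)}{D^{58}}.\qedhere
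$$
\end{proof}

To pass from abelian normal subgroups to the whole group we use the powerful $p$-groups of A.~Lubotzky and A.~Mann \cite{lm}. We need the following facts, for which we refer to \cite{ddms}. Here $P_i$ denotes the $i$-th term of the lower $p$-series.

\begin{lem}\label{l-powerful}
Let $G$ be a finite $p$-group of rank at most $r$, where $r\geq1$.
\begin{itemize}
\item[\rm (a)] Let $V$ be the intersection of the kernels of all homomorphisms $G\to\GL_r(\FF_p)$. Then $V$ is powerful if $p$ is odd, and $V^2$ is powerful if $p=2$ {\rm\cite[Proposition~2.12]{ddms}}.
\item[\rm (b)] $G$ has a powerful subgroup of index at most $p^{r(\lceil\log r\rceil+1)}$ {\rm\cite[Theorem~2.13]{ddms}}.
\item[\rm (c)] If $G$ is powerful, then $P_{i+1}(G)=G^{p^i}$ for all $i\geq0$, and $G$ is a product of at most $r$ cyclic subgroups {\rm\cite[Theorem~2.7 and Corollary~2.8]{ddms}}.
\item[\rm (d)] $[P_i(G),P_j(G)]\leq P_{i+j}(G)$ for all $i,j\geq1$ {\rm\cite[Proposition~1.16]{ddms}}.
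\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{t-a}]
Write $k=k(G)$ and $|G|=p^n$. We may assume that $n\geq1$, so that $k\geq2$. By Theorem~\ref{t-b}, inequality \eqref{e-ko} and Proposition~\ref{p-D}, every abelian normal subgroup $N$ of $G$ satisfies
\begin{equation}\label{e-abelian}
\exp(N)\leq o(G)\,D(N)^{58}\leq k^{175}.
\end{equation}

Apply Lemma~\ref{l-powerful}(a) with $r=n$, and put $W=V$ if $p$ is odd and $W=V^2$ if $p=2$. Then $W$ is a powerful normal subgroup of $G$. A $p$-element of $\GL_n(\FF_p)$ has order less than $pn$, and $pn<2k$ by Lemma~\ref{l-orbits}. Hence
$$
\exp(G/W)\leq2pn<4k\leq k^3.
$$

Write $\exp(W)=p^e$, and put $i=\lfloor e/2\rfloor$ and $N=W^{p^i}$. Then $N$ is normal in $G$. By Lemma~\ref{l-powerful}(c) and (d),
$$
[N,N]\leq P_{2i+2}(W)=W^{p^{2i+1}}=1.
$$
Moreover, $N$ contains an element of order $p^{e-i}\geq p^{e/2}$. Now \eqref{e-abelian} gives $\exp(W)\leq\exp(N)^2\leq k^{350}$, and so
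$$
\exp(G)\leq\exp(G/W)\exp(W)\leq k^{353}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-solv}]
Write $k=k(G)$. We use the standard inequalities $k(G/K)\leq k$ for $K\trianglelefteq G$ and $k(H)\leq|G:H|\,k$ for $H\leq G$ (see \cite{gal}). Both the exponent and the number of classes are multiplicative over the Sylow subgroups of a nilpotent group, so Theorem~\ref{t-a} holds for nilpotent groups.

(a) By \cite[Theorem~B]{kel}, there is a constant $\beta>0$ such that $k(X)\geq|X|^\beta$ for every finite solvable group $X$ with trivial Frattini subgroup. Applying this to $G/\Phi(G)$, we see that the Fitting subgroup $F$ of $G$ has index at most $k^{1/\beta}$. Therefore
$$
\exp(G)\leq|G:F|\,k(F)^{353}\leq k^{353+354/\beta}.
$$

(b) Let $R$ be the solvable radical of $G$, and put $m=|G:R|$. By (a),
$$
\exp(G)\leq m\exp(R)\leq m\,(mk)^{1/c}.
$$
By \cite[Theorem~2.1]{bmt}, which depends on the classification of finite simple groups, there is $\delta=\delta(\varepsilon)>0$ such that $\log k(X)\geq\delta(\log|X|)^{1/(3+\varepsilon)}$ for every finite group $X$ with trivial solvable radical. Taking $X=G/R$ gives $\log m\leq(\delta^{-1}\log k)^{3+\varepsilon}$, and the result follows.
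\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-rank}]
By Lemma~\ref{l-powerful}(b) and (c), every nontrivial Sylow $p$-subgroup $P$ of $G$ satisfies
$$
|P|\leq p^{r(\lceil\log r\rceil+1)}\exp(P)^r\leq\exp(P)^{3r\log2r}.
$$
Multiplying over all primes gives $|G|\leq\exp(G)^{3r\log2r}$. By Corollary~\ref{c-solv}(a) we can take $c'=c/3$.
\end{proof}

\section{Related questions}

A power of $D(N)$ is necessary in Theorem~\ref{t-b}, even for a fixed prime and a homocyclic group $N$. Let $\zeta$ be a primitive $p^m$-th root of unity with $m\geq1$, let $e\geq2m$, and let $G$ be the semidirect product of $N=\ZZ[\zeta]/p^e\ZZ[\zeta]$ by $\langle\zeta\rangle$. By \eqref{e-power}, all elements outside $N$ have order at most~$p^m$. Since $D(N)=(p-1)p^m$, we have
$$
o(G)\leq p^m+p^{e-m}\leq2(p-1)\frac{\exp(N)}{D(N)}.
$$
Thus $58$ cannot be replaced by a number less than $1$. We do not know whether the theorem remains true, with some other constant, when $D(N)$ is replaced by $p$ times the rank of $N$.

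The dihedral $2$-groups have $k(G)=\exp(G)/2+3$, and we know of no $p$-groups that behave substantially worse. So more than Question~\ref{q-kmz} may be true.

\begin{que}
Is there a constant $c>0$ such that $k(G)\geq c\cdot\exp(G)$ for every finite $p$-group $G$?
\end{que}

The symmetric groups have large exponent only because many primes contribute to it. For one prime at a time, we expect solvability to be unnecessary.

\begin{que}
Is there a constant $c>0$ such that $k(G)\geq|x|^c$ whenever $x$ is an element of prime-power order in a finite group $G$?
\end{que}

An affirmative answer would give the polynomial form of \cite[Question~2.1]{kmz} for all finite groups. For nonsolvable groups we have only the quasi-polynomial bound of Corollary~\ref{c-solv}(b).

We conclude with a consequence for modular group algebras. For a finite $p$-group $G$, the Loewy length $t(G)$ of $\FF_pG$ is the nilpotency index of its augmentation ideal. The following result bounds it polynomially in the dimension of the center of $\FF_pG$, although no such bound exists for the dimension of the algebra itself.

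\begin{pro}
Every finite $p$-group $G$ satisfies $t(G)\leq k(G)^{355}$.
\end{pro}

\begin{proof}
Write $|G|=p^n$ with $n\geq1$. Let $G_i=\prod_{jp^m\geq i}\gamma_j(G)^{p^m}$ be the dimension subgroups of $G$, and let $|G_i:G_{i+1}|=p^{d_i}$. By Jennings' theorem (see \cite{jen} and \cite[Chapters~11 and~12]{ddms}),
$$
t(G)=1+(p-1)\sum_iid_i.
$$
If $jp^m>n\exp(G)/p$, then $j>n$ or $p^m\geq\exp(G)$, so $\gamma_j(G)^{p^m}=1$. Hence $d_i=0$ for $i>n\exp(G)/p$. Since $\sum_id_i=n$, we obtain $t(G)\leq1+n^2\exp(G)$. The result now follows from Theorem~\ref{t-a}, because $n<k(G)$ by Lemma~\ref{l-orbits}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bmt}
B. Baumeister, A. Mar\'oti, and H. P. Tong-Viet, Finite groups have more conjugacy classes, \textit{Forum Math.} \textbf{29} (2017), 259--275.

\bibitem{ddms}
J. D. Dixon, M. P. F. du Sautoy, A. Mann, and D. Segal, \textit{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, Cambridge, 1999.

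\bibitem{gal}
P. X. Gallagher, The number of conjugacy classes in a finite group, \textit{Math. Z.} \textbf{118} (1970), 175--179.

\bibitem{hk}
L. H\'ethelyi and B. K\"ulshammer, On the number of conjugacy classes of a finite solvable group, \textit{Bull. London Math. Soc.} \textbf{32} (2000), 668--672.

\bibitem{jai}
A. Jaikin-Zapirain, On the number of conjugacy classes of finite nilpotent groups, \textit{Adv. Math.} \textbf{227} (2011), 1129--1143.

\bibitem{jen}
S. A. Jennings, The structure of the group ring of a $p$-group over a modular field, \textit{Trans. Amer. Math. Soc.} \textbf{50} (1941), 175--185.

\bibitem{kel}
T. M. Keller, Finite groups have even more conjugacy classes, \textit{Israel J. Math.} \textbf{181} (2011), 433--444.

\bibitem{kmz}
E. I. Khukhro, A. Moret\'o, and M. Zarrin, The average element order and the number of conjugacy classes of finite groups, \textit{J. Algebra} \textbf{569} (2021), 1--11; numbering as in arXiv:2009.08226.

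\bibitem{kl}
L. G. Kov\'acs and C. R. Leedham-Green, Some normally monomial $p$-groups of maximal class and large derived length, \textit{Quart. J. Math. Oxford Ser.} \textbf{37} (1986), 49--54.

\bibitem{lm}
A. Lubotzky and A. Mann, Powerful $p$-groups. I. Finite groups, \textit{J. Algebra} \textbf{105} (1987), 484--505.

\bibitem{mar}
A. Mar\'oti, A lower bound for the number of conjugacy classes of a finite group, \textit{Adv. Math.} \textbf{290} (2016), 1062--1078.

\bibitem{ms}
A. Mar\'oti and I. I. Simion, Bounding the number of classes of a finite group in terms of a prime, \textit{J. Group Theory} \textbf{23} (2020), 471--488.

\bibitem{oto}
Y. Otokita, On Loewy lengths of centers of blocks, in: \textit{Proc. of the 49th Symposium on Ring Theory and Representation Theory}, Shimane, 2017, 131--134.

\bibitem{pyb}
L. Pyber, Finite groups have many conjugacy classes, \textit{J. London Math. Soc.} (2) \textbf{46} (1992), 239--249.

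\bibitem{wal}
G. E. Wall, Secretive prime-power groups of large rank, \textit{Bull. Aust. Math. Soc.} \textbf{12} (1975), 363--369.

\end{thebibliography}
\end{document}
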